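# A short proof of the conjugacy theorem for carrying simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mierczyński, Niu and Ruiz-Herrera proved that, near an interior fixed point, the restriction of a competitive map to its carrying simplex is topologically conjugate to its restriction to a pseudo-unstable manifold. Their proof first builds an invariant foliation using the theory of Hirsch, Pugh and Shub. We instead write the conjugacy as an explicit limit. Its convergence follows from a geometric series, and its injectivity from one chain of inequalities. No theorem on invariant manifolds or foliations is quoted, and the foliation is recovered afterwards as a corollary.

## 1. Introduction

### The theorem

Write $\|\cdot\|$ for the Euclidean norm on $\mathbb R^n$, $n\ge2$, and $a\ll b$ if all coordinates of $b-a$ are positive. Throughout, $T$ is a $C^1$ map defined near a fixed point $q\in\mathbb R^n$. We assume that $A=DT(q)$ is invertible and that **all entries of $A^{-1}$ are strictly positive**.

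By the Perron–Frobenius theorem there is an $A$-invariant splitting
$$\mathbb R^n=W\oplus\mathbb Rv,\qquad v\gg0,\qquad Av=\mu v,\qquad 0<\mu<\nu,$$
where $\nu$ is the least modulus of an eigenvalue of $B=A|_W$.

A *pseudo-unstable manifold* is an embedded $C^1$ hypersurface $M$ through $q$, tangent to $W$ at $q$, such that $T$ maps a neighborhood of $q$ in $M$ into $M$.

We consider sets $S\ni q$ with three properties:

- **(S1)** No two points of $S$ are related by $\ll$.
- **(S2)** A neighborhood of $q$ in $S$ is homeomorphic to an open subset of $\mathbb R^{n-1}$.
- **(S3)** $T$ maps a neighborhood of $q$ in $S$ into $S$.

A carrying simplex is, by definition, unordered, invariant, and homeomorphic to the standard simplex by radial projection. So it satisfies (S1)–(S3) at every interior fixed point.

**Theorem 1.** *Let $S$ satisfy (S1)–(S3), and let $M$ be any pseudo-unstable manifold. There is a homeomorphism $R$ from a neighborhood of $q$ in $S$ onto a neighborhood of $q$ in $M$, with $R(q)=q$, and there are arbitrarily small open neighborhoods $U$ of $q$ in $\mathbb R^n$, such that*
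$$R(S\cap U)=M\cap U\qquad\text{and}\qquad R\circ T=T\circ R\ \text{ on }S\cap U.$$

**Proposition 2.** *A pseudo-unstable manifold exists.*

These statements contain the main theorem of Mierczyński, Niu and Ruiz-Herrera [1, Theorem 4.1]. There, $S$ is a carrying simplex, $\mu<1$, and $M$ is the manifold $M_2$ constructed in that paper. As observed in [1], it follows that the Grobman–Hartman theorem holds on $S$ at a hyperbolic interior fixed point, without any smoothness of $S$.

### Previous work

The proof in [1] is the only one I know in the literature. It has five stages:

1. Extend $T$ to a global diffeomorphism, using the openness of diffeomorphisms in the Whitney topology.
2. Obtain $M_2$ from Hirsch, Pugh and Shub [2, Theorem 5.1].
3. Construct an invariant line bundle over $M_2$ by a contraction on a space of sections.
4. Obtain an invariant foliation from [2, Theorem 5.5 and Corollary 5.6], and localize it through seven nested neighborhoods. This gives [1, Theorem 3.1].
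5. Project $S$ to $M_2$ along the leaves.

Invariant foliations are also the basis of the theorem of Burchard, Deng and Lu [3] that the flows on different center manifolds are conjugate. Geometric constructions of invariant manifolds and their fibers by cone conditions can be found in [4].

### What is new

The contribution is the proof. Section 2 proves Theorem 1 with no foliation, no invariant bundle, and no fixed point problem in a function space. We flatten $M$ *before* cutting off the nonlinearity, so that the height above $M$ becomes a coordinate that is multiplied by at most $\mu+\varepsilon$ at each step. The conjugacy is then given by a formula. The proof works for every $M$ and does not need $\mu<1$.

Proposition 2 is classical, and [1] quotes it. We prove it in Section 3 so that no work is left to a citation. Section 4, which is not needed for Theorem 1, recovers the whole foliation theorem [1, Theorem 3.1].

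Besides Perron–Frobenius, we use only calculus, the contraction principle in finite dimension, and Brouwer's *invariance of domain*: a continuous injection from an open subset of $\mathbb R^m$ into $\mathbb R^m$ is an open map. In Theorem 1 its role is to show that the image of $R$ is a neighborhood of $q$ in $M$, a point left implicit in [1].

The individual ideas have a history. The limit in Step 3 is an asymptotic phase (see [5]), written in the manner of Nelson's wave operators [6]. Deducing injectivity from (S1) is the idea of [1]. Section 3 combines a connectedness argument of Ważewski type with the method of limits of secants; compare [7, §6.2].

## 2. Proof of Theorem 1

### Step 1. Coordinates

Fix $\tau\in(\mu,\nu)$ and $0<\varepsilon<\min\{\mu,(\tau-\mu)/4\}$. Put
$$\rho=\mu+\varepsilon,\qquad \sigma=\tau-\varepsilon,\qquad\text{so that}\quad\sigma-\rho>2\varepsilon.$$
Give $W$ the norm $|x|=K\sup_{k\ge0}\tau^k\|B^{-k}x\|$. It is finite because $\tau<\nu$, and it satisfies $|Bx|\ge\tau|x|$. Take $K$ so large that $v+x\gg0$ whenever $|x|\le2$.

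Write $(x,t)$ for $x+tv$, and set $|(x,t)|=\max\{|x|,|t|\}$. Operator norms refer to this norm. Call $(x,t)$ *horizontal* if $|t|\le|x|$, and *vertical* otherwise.

Near $q$ we have $M=\{q+x+h(x)v\}$, where $h$ is $C^1$, $h(0)=0$ and $Dh(0)=0$. We work in the chart
$$\psi(x,t)=q+x+(t+h(x))v,$$
restricted to a ball on which $h$ is $\frac12$-Lipschitz, and we keep the names $T,S,M$. In this chart $q=0$, $DT(0)=A$ and $M=\{t=0\}$. Moreover,
$$\text{points of the chart with vertical difference are related by }\ll. \tag{1}$$
Indeed, suppose the difference is $(x,t)$ with $t>|x|$. In the original coordinates it is $x+sv$ with $s\ge t-|x|/2>|x|/2$, and $x+sv=s(v+x/s)\gg0$.

### Step 2. Cut-off

Let $\chi:\mathbb R^n\to[0,1]$ be smooth, equal to $1$ on $\{|z|\le1\}$, and supported in $\{|z|<2\}$. For small $r>0$ define, on all of $\mathbb R^n$,
$$F(z)=Az+\chi(z/r)\,(T(z)-Az).$$
By the product rule and the mean value inequality,
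$$|DF-A|\le(1+2\sup|D\chi|)\sup_{|z|\le2r}|DT(z)-A|.$$
Fix $r$ so small that this is at most $\varepsilon$, and that $Q=\{|z|<r\}$ meets $S$ inside the neighborhoods in (S2) and (S3). Then $F=T$ on $Q$.

For any two points $z,z'$, the differences $u=z-z'$ and $\bar u=F(z)-F(z')$ satisfy
$$|\bar u-Au|\le\varepsilon|u|. \tag{2}$$
So the $t$-component of $\bar u$ has size at most $\rho|u|$. If $u$ is horizontal, the $x$-component of $\bar u$ has size at least $\sigma|u|$. Hence
$$u\text{ horizontal}\ \Longrightarrow\ \bar u\text{ horizontal and }|\bar u|\ge\sigma|u|. \tag{3}$$

Since $A$ preserves $\{t=0\}$, and $T$ does so near $0$, for $r$ small we have $F(x,0)=(g(x),0)$ with $g:W\to W$. The map $g$ is bijective, because the solutions of $g(x)=y$ are the fixed points of the contraction $x\mapsto B^{-1}\big(y-(g-B)(x)\big)$. By (3), $g^{-1}$ is $\sigma^{-1}$-Lipschitz.

### Step 3. The formula

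For $z\in\mathbb R^n$ write $F^k(z)=(x_k,t_k)$. Applying (2) to the points $(x_k,t_k)$ and $(x_k,0)$ gives
$$|t_{k+1}|\le\rho|t_k|,\qquad |x_{k+1}-g(x_k)|\le\varepsilon|t_k|. \tag{4}$$
Therefore
$$|g^{-k-1}(x_{k+1})-g^{-k}(x_k)|\le\varepsilon\,\sigma^{-k-1}\rho^k|t_0|.$$
These bounds sum to $\varepsilon|t_0|/(\sigma-\rho)\le|t_0|/2$. So the limit
$$\boxed{\,H(z)=\lim_{k\to\infty}g^{-k}(x_k)\,}$$
exists locally uniformly in $z$. It defines a continuous map $H:\mathbb R^n\to W$ with
$$H\circ F=g\circ H,\qquad |H(x,t)-x|\le\tfrac12|t|. \tag{5}$$
The identity comes from shifting the index $k$, and the inequality from the sum above.

### Step 4. Injectivity

Suppose that $H(z)=H(z')$ and that $z-z'$ is horizontal. By (5), $H(F^kz)=H(F^kz')$ for all $k\ge0$. Using (3), (5) and (4) in turn,
$$\sigma^k|z-z'|\ \le\ |x_k-x_k'|\ \le\ \tfrac12\big(|t_k|+|t_k'|\big)\ \le\ \tfrac12\rho^k\big(|t_0|+|t_0'|\big).$$
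Since $\rho<\sigma$, this forces $z=z'$. In other words,
$$\text{distinct points with the same value of }H\text{ have vertical difference.} \tag{6}$$

### Step 5. Conclusion

By (1) and (S1), all differences of points of $S\cap Q$ are horizontal. So $H$ is injective on $S\cap Q$, by (6). By (S2) and invariance of domain,
$$R(z)=(H(z),0)$$
is a homeomorphism from $S\cap Q$ onto an open neighborhood of $R(0)=0$ in $M$. Since $F=T$ on $Q$, (S3) and (5) give $R\circ T=T\circ R$ near $0$ in $S$.

It remains to choose $U$. For small $\delta>0$ put
$$U=\{(x,t):\ |H(x,t)|<\delta,\ |t|<2\delta\}. \tag{7}$$
By (5), this open neighborhood of $0$ lies in $\{|z|<2\delta\}$, and $M\cap U=\{(x,0):|x|<\delta\}$. Points of $S\cap Q$ are horizontal because $0\in S$, so they satisfy $|H|\ge|x|-|t|/2\ge|t|/2$. Thus
$$S\cap U=\{z\in S\cap Q:\ |H(z)|<\delta\}.$$
For small $\delta$ the image of $R$ contains $M\cap U$, and then $R(S\cap U)=M\cap U$. ∎

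The set $S$ need not be invariant under $F$, and orbits may leave $Q$. This causes no difficulty: (S1) is used only at time $0$, and (3) holds on all of $\mathbb R^n$.

## 3. Proof of Proposition 2

We record three more consequences of the bound $|DF-A|\le\varepsilon$. First, (3) and the bound on the $t$-component of $\bar u$ give
$$\bar u\text{ vertical}\ \Longrightarrow\ u\text{ vertical and }|\bar u|\le\rho|u|. \tag{8}$$
Second, (2), (3) and (8) also hold for $\bar u=DF(z)u$. Third, since $|Au|\ge\mu|u|$ and $\varepsilon<\mu$, the map $F$ is bijective by the argument used for $g$. It is a $C^1$ diffeomorphism by the inverse function theorem.

Smoothness will come from the following lemma. Given a $C^1$ map $G:\mathbb R^n\to\mathbb R^n$ and $\lambda>0$, call a pair $z\ne z'$ *slow* if $|G^kz-G^kz'|\le\lambda^k|z-z'|$ for all $k\ge0$. Define the linear subspace
$$E(z)=\Big\{u:\ \sup_{k\ge0}\lambda^{-k}|DG^k(z)u|<\infty\Big\}.$$

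**Lemma 3.**

(i) *If slow pairs $(z_j,z_j')$ tend to $(z,z)$, then every limit point of $(z_j-z_j')/|z_j-z_j'|$ lies in $E(z)$.*

(ii) *Let $\mathbb R^n=X\oplus Y$, with $E(z)\cap Y=\{0\}$ for all $z$. Let $\varphi:X\to Y$ be Lipschitz, and suppose all pairs on its graph are slow. Then $\varphi$ is $C^1$, and the tangent space to its graph at $z$ is $E(z)$.*

*Proof.* (i) For fixed $k$ we have $G^kz_j-G^kz_j'=DG^k(z)(z_j-z_j')+o(|z_j-z_j'|)$. So every limit point $u$ satisfies $|DG^k(z)u|\le\lambda^k$.

(ii) Let $z=a+\varphi(a)$, and let $a_j\ne a_j'$ both tend to $a$. The vectors
$$\frac{(a_j-a_j')+(\varphi(a_j)-\varphi(a_j'))}{|a_j-a_j'|}$$
are bounded, and by (i) their limit points lie in $E(z)$. Taking $a_j=a+e/j$ and $a_j'=a$, for unit vectors $e\in X$, shows that $E(z)$ projects onto $X$. Hence $E(z)$ is the graph of a linear map $\Lambda:X\to Y$. For arbitrary sequences as above, it follows that
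$$\varphi(a_j)-\varphi(a_j')-\Lambda(a_j-a_j')=o(|a_j-a_j'|).$$
Equivalently, the Lipschitz constant of $\varphi-\Lambda$ on a ball about $a$ tends to $0$ with the radius. Since $a$ is arbitrary, $\varphi$ is differentiable everywhere, and the same Lipschitz estimate shows that $D\varphi$ is continuous. ∎

*Proof of Proposition 2.* Translate $q$ to $0$ and define $F$ as in Step 2, with no flattening. The estimates (2), (3) and (8) did not use $M$, so they still hold. Put $G=F^{-1}$ and define
$$M=\{z:\ G^kz\text{ is horizontal for all }k\ge0\}.$$
By (3), $F(M)=M$, and $|G^kz|\le\sigma^{-k}|z|$ for $z\in M$.

*Every line $\{x\}\times\mathbb R$ meets $M$.* Let $V^\pm=\{(x,t):\pm t>|x|\}$. If $F(z)$ is vertical, then so is $z$, by (8). Their $t$-components then have the same sign, by (2) and $\varepsilon<\mu$. Thus $V^\pm\subset F(V^\pm)$. The increasing unions $\bigcup_{k\ge0}F^k(V^+)$ and $\bigcup_{k\ge0}F^k(V^-)$ are therefore disjoint open sets, and $M$ is the complement of their union. The line is connected and meets both sets, so it meets $M$.

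*Differences of points of $M$ are horizontal.* If $z,z'\in M$ had vertical difference, (8) would give
$$\rho^{-k}|z-z'|\le|G^kz-G^kz'|\le\sigma^{-k}(|z|+|z'|)$$
for all $k$. This is impossible because $\rho<\sigma$.

So $M$ is the graph of a $1$-Lipschitz function on $W$. By invariance and (3), all pairs on $M$ are slow for $G$ with $\lambda=1/\sigma$. By (8), $|DG^k(z)v|\ge\rho^{-k}$, so $v\notin E(z)$. Lemma 3 shows that $M$ is a $C^1$ hypersurface. Its tangent space $E(0)$ contains $W$, since $DG(0)=A^{-1}$, and hence equals $W$. Finally, $F=T$ near $0$, so $M$ is a pseudo-unstable manifold. ∎

## 4. The foliation as a corollary

The level sets of $H$ form the invariant foliation. The following statement contains [1, Theorem 3.1], with $M_1=L_q$. Here $T^{-1}$ denotes the local inverse at $q$.

**Corollary 4.** *Let $\mu<\rho_0<\sigma_0<\nu$ with $\rho_0<1$, and let $M$ be any pseudo-unstable manifold. For suitable $\tau,\varepsilon$ and small $\delta$, the neighborhood $U$ in (7) is foliated by $C^1$ arcs $L_y\ni y$, indexed by $y\in M_2:=M\cap U$. Their tangent lines vary continuously, and the following hold.*

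(a) *Each $L_y$ is linearly ordered by $\ll$, and $\|T\xi-T\xi'\|\le\rho_0\|\xi-\xi'\|$ for $\xi,\xi'\in L_y$. The arc $L_q$ is tangent to $v$ at $q$.*

(b) *If $Ty\in M_2$, then $T(L_y)\subset L_{Ty}$. If $\xi\in L_y$, $T^{-1}y\in M_2$ and $T^{-1}\xi\in U$, then $T^{-1}\xi\in L_{T^{-1}y}$.*

(c) *We have $T^{\pm1}(M_2)\cap U\subset M_2$. There is $l\ge1$ such that $\|T^{-l}y-T^{-l}y'\|\le\sigma_0^{-l}\|y-y'\|$ whenever $y,y'$ and their first $l$ backward iterates lie in $M_2$.*

*For $S$ as in Theorem 1, the map $R|_{S\cap U}$ is the projection along these arcs.*

*Proof.* Carry out Steps 1–4, which do not require $S$, choosing $\tau$ and $\varepsilon$ so that $\rho<\rho_0$ and $\sigma>\sigma_0$. Identify $y\in W$ with $(y,0)$.

The map $(x,t)\mapsto(H(x,t),t)$ is injective by (6), open by invariance of domain, and proper by (5). It is therefore a homeomorphism of $\mathbb R^n$ onto itself. So the level sets of $H$ foliate $\mathbb R^n$, and each is a graph over the $t$-axis. These graphs are $1$-Lipschitz by (6).

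The injective map $F$ sends level sets into level sets. By (6) and (8), all pairs on a level set are thus slow for $G=F$ with $\lambda=\rho$. By (3), $E(z)\cap W=\{0\}$. Lemma 3(ii) shows that the level sets are $C^1$ curves with tangent lines $E(z)$, and $E(0)=\mathbb Rv$ because $\mu<\rho$. By Lemma 3(i), all secants of level sets near $z$ have directions close to $E(z)$. The same is then true of the tangents, so these vary continuously.

Put $L_y=U\cap\{H=y\}$. The assertion about $R$ is now its definition.

(a) The ordering follows from (1) and (6). As $\delta\to0$, the secant directions of the arcs tend uniformly to $\mathbb Rv$. This also holds in the original coordinates, since $\psi$ is $C^1$ and $D\psi(0)$ is the identity. As $T$ is $C^1$, the ratios $\|T\xi-T\xi'\|/\|\xi-\xi'\|$ along the arcs tend uniformly to $\|Av\|/\|v\|=\mu<\rho_0$.

(b) For small $\delta$ we have $T^{\pm1}=F^{\pm1}$ on $U$. Both claims follow from $H\circ F^{\pm1}=g^{\pm1}\circ H$ and the fact that $F$ does not increase $|t|$, by (4) and $\rho<1$.

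(c) The first claim holds because $F$ maps $\{t=0\}$ onto itself. For the second, $g^{-l}$ is $\sigma^{-l}$-Lipschitz, and distances in the chart are comparable to Euclidean distances. Hence $\|T^{-l}y-T^{-l}y'\|\le C\sigma^{-l}\|y-y'\|$, with $C$ independent of $l$. Choose $l$ so that $C\sigma^{-l}\le\sigma_0^{-l}$. ∎
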